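\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[Weighted multipliers of bounded $q$-variation]
{An elementary proof of the weighted multiplier theorem for symbols of bounded $q$-variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kr\'ol's theorem on Fourier multipliers of bounded $q$-variation on weighted $L^p$ spaces, for the full range of exponents and weights, the endpoint $p=q$ included. It uses neither Carleson's theorem, nor Rubio de Francia's inequality for arbitrary intervals, nor the multiplier theorem of Coifman, Rubio de Francia and Semmes. Their place is taken by one pointwise estimate for step multipliers, which follows from the Hausdorff--Young inequality.
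\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Let $\cD:=\{\pm(2^k,2^{k+1}]:k\in\ZZ\}$ and $1\le q<\infty$. A function $m:\R\to\C$ belongs to $V_q(\cD)$ if
$$
\|m\|_{V_q(\cD)}:=\sup_{I\in\cD}\Big\{\sup_{I}|m|+\sup\Big(\sum_i|m(t_{i+1})-m(t_i)|^q\Big)^{1/q}\Big\}<\infty,
$$
the last supremum running over finite increasing sequences $(t_i)$ in $I$.

We use the kernel $e^{-2\pi ix\xi}$ for the Fourier transform. For bounded $m$ and $f\in L^2(\R)$ we put $T_mf:=(m\widehat f\,)^\vee$ and $S_I:=T_{\chi_I}$. Given a weight $w$, let $\|f\|_{p,w}$ be the norm of $L^p(w):=L^p(\R,w\,dx)$, and let $\|m\|_{M_p(w)}$ be the least $C$ such that
$$
\|T_mf\|_{p,w}\le C\|f\|_{p,w}\qquad (f\in L^2(\R)\cap L^p(w)).
$$
The class $M_p(\R,w)$ consists of those $m$ for which it is finite. Since $C_c^\infty(\R)$ is dense in $L^2(\R)\cap L^p(w)$ for both norms at once, Fatou's lemma shows that testing on $C_c^\infty(\R)$ gives the same constant.

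With $\langle w\rangle_Q$ denoting the mean of $w$ over a bounded interval $Q$, the Muckenhoupt classes $A_p$ are defined by the finiteness of
$$
[w]_{A_1}:=\sup_Q\frac{\langle w\rangle_Q}{\essinf_Qw},\qquad
[w]_{A_p}:=\sup_Q\,\langle w\rangle_Q\langle w^{-1/(p-1)}\rangle_Q^{p-1}\quad(p>1).
$$
We write $w\in RH_\tau$ if $\langle w^\tau\rangle_Q^{1/\tau}\le C\langle w\rangle_Q$ for all $Q$, and $s_w:=\sup\{\tau\ge1:w\in RH_\tau\}$. The reverse H\"older inequality states that $s_w>1$ for every Muckenhoupt weight.

Our purpose is to give a simple proof of the following result of S.~Kr\'ol.

\begin{thA}[{\cite[Theorem A]{Krol14}}]
$(i)$ If $1<q\le2$, $q\le p<\infty$ and $w\in A_{p/q}$, then $V_q(\cD)\subset M_p(\R,w)$.

$(ii)$ If $q>2$, $2\le p<(\frac12-\frac1q)^{-1}$, $w\in A_{p/2}$ and $s_w>(1-p(\frac12-\frac1q))^{-1}$, then $V_q(\cD)\subset M_p(\R,w)$.
\end{thA}

The starting point of the subject is D.~Kurtz's weighted form of the classical Littlewood--Paley and Marcinkiewicz theorems.

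\begin{theorem}[{\cite[Theorems 1 and 2]{Kurtz80}}]\label{Kurtz}
$(i)$ If $w\in A_2$, then
$$
C^{-1}\|f\|_{2,w}^2\le\sum_{I\in\cD}\|S_If\|_{2,w}^2\le C\|f\|_{2,w}^2\qquad(f\in L^2(\R)\cap L^2(w)).
$$

$(ii)$ If $1<p<\infty$ and $w\in A_p$, then $\|m\|_{M_p(w)}\le C\|m\|_{V_1(\cD)}$.

The constants depend only on the exponent and on an upper bound for $[w]_{A_2}$, respectively $[w]_{A_p}$.
\end{theorem}

See \cite{Lerner19} for explicit bounds on these constants. Besides Theorem \ref{Kurtz} we use only textbook facts: the Hausdorff--Young, Riesz--Thorin and reverse H\"older inequalities, and the boundedness of the uncentred Hardy--Littlewood maximal operator $M$ on $L^p(w)$ for $1<p<\infty$ and $w\in A_p$; see \cite{Duo01}.

R.~Coifman, J.-L. Rubio de Francia and S.~Semmes \cite{CRS88} went beyond $q=1$ by means of Rubio de Francia's square function inequality for arbitrary intervals \cite{RdF85}, and E.~Berkson and T.~A.~Gillespie \cite{BeGi98} obtained a qualitative form of Theorem A$(ii)$. The proof in \cite{Krol14} combines the results of \cite{RdF85} and \cite{CRS88} with the weighted Carleson--Hunt theorem, bilinear interpolation of atomic spaces of symbols, and two extrapolation theorems. The operator-valued versions in \cite{ALV19} and \cite{DLV26} rest, respectively, on inequalities of Rubio de Francia type and on the variational Carleson theorem. The extension to other partitions in \cite{Krol26b} takes Theorem A as an input.

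We work on $L^2(w)$ with $w\in A_1$, where the square function for arbitrary intervals is in general unbounded \cite{ShSh26,Krol26a}, and estimate the multiplier itself. Let $\cE_N$ be the set of functions $m:\R\to\C$ with $|m|\le1$ such that every $I\in\cD$ splits into at most $N$ intervals on each of which $m$ is constant. Single points count as intervals. Both parts of Theorem A follow from one estimate for these classes.

\begin{thB}
Let $1<a\le2$, $a\le p<\infty$, $1<\tau<\infty$ and $w\in A_{p/a}\cap RH_\tau$. For every
$$
\gamma>\frac1a-\frac{a-1}{p\tau'}
$$
there is a constant $C$ such that $\|m\|_{M_p(w)}\le CN^\gamma$ for all $N\ge1$ and $m\in\cE_N$.
\end{thB}

The new point is Lemma \ref{pointwise} below. It bounds $T_mf$, away from the support of $f$, by maximal functions of $f$ and $T_mf$. Both are then controlled by Plancherel's theorem, so no square function adapted to the jumps of $m$ is needed.

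Several ideas come from earlier work. Approximation by step functions is from \cite[Lemme 2]{CRS88}. Tracking the growth of norms in the number of singular frequencies is the theme of the multi-frequency Calder\'on--Zygmund theory of F.~Nazarov, R.~Oberlin and C.~Thiele \cite{NOT10}. For its connection with $q$-variation see \cite{Oberlin11,Krause14}; steps are also counted in \cite[Section 2]{Krol26b}. The closest weighted results known to us are those for multi-frequency operators in \cite{Bernicot12} and \cite{ShSR16}, proved by a sharp maximal function and by sparse domination. Lemma \ref{pointwise} is modelled on Cotlar's classical inequality, a multi-frequency version of which appears in \cite[Lemma 2.5]{ShSR16}. Estimating kernels by the Hausdorff--Young inequality is customary for H\"ormander multipliers; cf.\ \cite{KuWh79}. The level set argument in Lemma \ref{Ltwo} is a hands-on form of interpolation with change of measure. Finally, the passage to $p>a$ is Rubio de Francia's iteration \cite{RdF84}, in the limited range form of \cite{AuMa07}. All these steps are proved below.

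Theorem B is established in Section 2, and Theorem A is deduced from it in Section 3.

\section{Proof of Theorem B}

In the next two lemmas $1<r<2$ is fixed and
\begin{equation}\label{step}
m=\sum_{j=1}^Na_j\chi_{J_j},\qquad |a_j|\le1,
\end{equation}
where $J_1,\dots,J_N$ are disjoint bounded intervals. For $f\in L^2(\R)$ the function $T_mf$ is continuous, and $\|T_mf\|_2\le\|f\|_2$. By $3Q$ we mean the interval concentric with $Q$ and three times as long.

\begin{lemma}\label{pointwise}
Let $Q$ be a bounded interval and let $f\in L^2(\R)$ vanish a.e.\ on $3Q$. Then
$$
|T_mf(x)|^r\le C_rN\,M\big(|f|^r+|T_mf|^r\big)(z)\qquad(x,z\in Q).
$$
\end{lemma}

\begin{proof}
Let $\rho:=|Q|$, let $\Xi$ be the set of endpoints of the $J_j$, and put
$$
h(\xi):=\max\{0,\,1-\rho\dist(\xi,\Xi)\},\qquad k:=(1-h)m .
$$
The factor $1-h$ vanishes at every jump of $m$. So $k$, like $h$, is continuous, piecewise linear and compactly supported. The functions $\rho h$, $h'$ and $k'$ are bounded by $\rho$ and vanish outside the $\rho^{-1}$-neighbourhood of $\Xi$, which has measure at most $4N/\rho$. Their $L^r$ norms are therefore at most $B:=(4N\rho^{r-1})^{1/r}$, and the Hausdorff--Young inequality gives
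\begin{equation}\label{HY}
\big\|(\rho+|y|)\,h^\vee(y)\big\|_{r'}\le2B,\qquad \big\|y\,k^\vee(y)\big\|_{r'}\le B.
\end{equation}

Since $m=hm+k$, we have
$$
T_mf=h^\vee*T_mf+k^\vee*f .
$$
For $x\in Q$ only $|y|\ge\rho$ contributes to $\int k^\vee(y)f(x-y)\,dy$, and there $\rho+|y|\le2|y|$. Apply H\"older's inequality and \eqref{HY} to both convolutions. With $G:=|f|^r+|T_mf|^r$ we obtain
$$
|T_mf(x)|^r\le C_rN\int_\R\frac{\rho^{r-1}}{(\rho+|x-y|)^r}\,G(y)\,dy .
$$
Replacing $x$ by $z\in Q$ changes the integral by a factor of at most $2^r$. The kernel $\rho^{r-1}(\rho+|y|)^{-r}$ is even, decreases in $|y|$ and has integral $2/(r-1)$. Hence its convolution with $G$ at $z$ is at most $\frac2{r-1}MG(z)$.
\end{proof}

\begin{lemma}\label{Ltwo}
Let $s>1$ and let $u$ be a weight with $[u^s]_{A_1}\le K$. Then
$$
\|m\|_{M_2(u)}\le C_{r,s,K}\,N^{1/(rs)}.
$$
\end{lemma}

\begin{proof}
Write $T:=T_m$ and $v:=u^s$. We claim that if $\lambda>0$ and $f\in L^2(\R)$ vanishes on $\{v>\lambda\}$, then
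\begin{equation}\label{restricted}
\int_\R|Tf|^2v\,dx\le CN^{2/r}\lambda\int_\R|f|^2\,dx .
\end{equation}

Assume $f\ne0$. Call an interval $Q=[2^ji,2^j(i+1))$, $i,j\in\ZZ$, \emph{heavy} if $\langle v\rangle_Q>3K\lambda$. For such $Q$,
$$
\essinf_{3Q}v\ge K^{-1}\langle v\rangle_{3Q}>\lambda,
$$
so $f=0$ a.e.\ on $3Q$. In particular there is no infinite increasing chain of heavy intervals, since their triples would cover $\R$. The maximal heavy intervals $Q_j$ are disjoint, they satisfy $\int_{Q_j}v\le6K\lambda|Q_j|$, and $v\le3K\lambda$ a.e.\ outside their union. With $G:=|f|^r+|Tf|^r$, Lemma \ref{pointwise} yields
\begin{align*}
\int_\R|Tf|^2v\,dx&\le3K\lambda\|Tf\|_2^2+6K\lambda\sum_j|Q_j|\sup_{Q_j}|Tf|^2\\
&\le3K\lambda\|f\|_2^2+CN^{2/r}\lambda\int_\R(MG)^{2/r}\,dx .
\end{align*}
As $2/r>1$, the maximal theorem bounds the last integral by $C\int G^{2/r}\le C\|f\|_2^2$. This proves \eqref{restricted}.

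Now let $f\in L^2(\R)\cap L^2(u)$, $E_k:=\{2^k<u\le2^{k+1}\}$ and $f_k:=f\chi_{E_k}$ $(k\in\ZZ)$. On $E_{k+n}$ we have $v>2^{(k+n)s}$. Plancherel's theorem and \eqref{restricted} with $\lambda=2^{(k+1)s}$ therefore give, for all $k,n\in\ZZ$,
$$
\|\chi_{E_{k+n}}Tf_k\|_2\le c_n\|f_k\|_2,\qquad c_n:=\min\{1,\,CN^{1/r}2^{-ns/2}\}.
$$
The terms of $g_n:=\sum_k\chi_{E_{k+n}}|Tf_k|$ are disjointly supported, so
$$
\|g_n\|_{2,u}^2\le\sum_k2^{k+n+1}c_n^2\|f_k\|_2^2\le2^{n+1}c_n^2\|f\|_{2,u}^2 .
$$
Moreover $|Tf|\le\sum_k|Tf_k|=\sum_ng_n$ a.e., because $\sum_kTf_k$ converges to $Tf$ in $L^2(\R)$. Consequently, with $L:=N^{1/(rs)}$,
\[
\|m\|_{M_2(u)}\le\sqrt2\sum_{n\in\ZZ}2^{n/2}c_n
\le C\sum_{2^{n/2}\le L}2^{n/2}+CL^s\sum_{2^{n/2}>L}2^{-n(s-1)/2}\le CL.\qedhere
\]
\end{proof}

\begin{proof}[{\bf Proof of Theorem B}]
Put $b:=p/a$ and define $s\in(1,\infty)$ by $s'=b\tau'$. The assumption on $\gamma$ then reads $\gamma>\frac1a-\frac1{a's'}$. Let $m\in\cE_N$. We first show that
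\begin{equation}\label{base}
\|m\|_{M_a(u)}\le C_{a,s,\gamma,K}\,N^\gamma\qquad\text{whenever }[u^s]_{A_1}\le K.
\end{equation}

By H\"older's inequality $[u]_{A_t}\le[u]_{A_1}\le K^{1/s}$ for all $t>1$. Since $\|m\|_{V_1(\cD)}\le2N$, Theorem \ref{Kurtz}$(ii)$ gives
\begin{equation}\label{trivial}
\|m\|_{M_t(u)}\le CN\qquad(1<t<\infty).
\end{equation}
In particular $T_m$ maps $L^2(\R)\cap L^2(u)$ into itself. Each $m\chi_I$, $I\in\cD$, has the form \eqref{step}. So for $f$ in this space and $1<r<2$, Theorem \ref{Kurtz}$(i)$ and Lemma \ref{Ltwo} show that
\begin{align*}
\|T_mf\|_{2,u}^2&\le C\sum_{I\in\cD}\|T_{m\chi_I}S_If\|_{2,u}^2\\
&\le CN^{2/(rs)}\sum_{I\in\cD}\|S_If\|_{2,u}^2\le CN^{2/(rs)}\|f\|_{2,u}^2 .
\end{align*}
If $a=2$, then $\gamma>\frac1{2s}$, and \eqref{base} follows on taking $r$ close to $2$. If $a<2$, take $1<t<a$ and interpolate the last estimate with \eqref{trivial}. The Riesz--Thorin theorem for the measure $u\,dx$ gives
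$$
\|m\|_{M_a(u)}\le CN^{1-\theta+\theta/(rs)},\qquad\frac1a=\frac{1-\theta}t+\frac\theta2 .
$$
As $t\to1$ and $r\to2$, we have $\theta\to2/a'$, and the exponent of $N$ tends to
$$
1-\frac2{a'}+\frac1{a's}=\frac1a-\frac1{a's'}<\gamma .
$$
Thus \eqref{base} holds in this case too.

If $p=a$, then $s=\tau$, and $w\in A_1\cap RH_\tau$ implies $w^s\in A_1$. So \eqref{base} with $u=w$ is the assertion.

Let $p>a$, and set $\sigma:=w^{1-b'}$ and $c:=b'/s$. From $s'=b\tau'$ we get $\frac bs=b-1+\frac1\tau$. Multiplying by $b'-1=b'/b=1/(b-1)$, we find that
$$
c-1=\frac{b'-1}{\tau}>0 .
$$
Hence $\sigma^{-1/(c-1)}=w^\tau$, and for every interval $Q$
$$
\langle\sigma\rangle_Q\langle\sigma^{-1/(c-1)}\rangle_Q^{c-1}
=\langle\sigma\rangle_Q\langle w^\tau\rangle_Q^{(b'-1)/\tau}
\le C\langle\sigma\rangle_Q\langle w\rangle_Q^{b'-1}\le C[w]_{A_b}^{b'-1}.
$$
So $\sigma\in A_c$, and $M$ has a finite norm $\Lambda$ on $L^c(\sigma)$. Given $g\ge0$ with $\|g\|_{b',\sigma}=1$, that is, $\|g^s\|_{c,\sigma}=1$, define $u$ by
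$$
u^s:=\sum_{j=0}^\infty(2\Lambda)^{-j}M^j(g^s).
$$
Then $u\ge g$, $\|u\|_{b',\sigma}\le2^{1/s}$ and $M(u^s)\le2\Lambda u^s$. The last inequality shows that \eqref{base} applies with $K=2\Lambda$, which does not depend on $g$. Together with H\"older's inequality it gives, for $f\in L^2(\R)\cap L^p(w)$,
$$
\int_\R|T_mf|^ag\,dx\le\int_\R|T_mf|^au\,dx\le CN^{a\gamma}\int_\R|f|^au\,dx\le CN^{a\gamma}\|f\|_{p,w}^a .
$$
The supremum of the left-hand side over all such $g$ equals $\|T_mf\|_{p,w}^a$, and the proof is complete.
\end{proof}

\section{Proof of Theorem A}

It remains to expand a symbol of bounded $q$-variation into step functions. The following is the construction behind \cite[Lemme 2]{CRS88}.

\begin{lemma}\label{approx}
If $\|m\|_{V_q(\cD)}\le1$, then $m=3\sum_{n=0}^\infty2^{-n/q}d_n$ uniformly on $\R\setminus\{0\}$, where $d_n\in\cE_{2^n+1}$.
\end{lemma}

\begin{proof}
Fix $I\in\cD$. For $\xi\in I$ let $\omega(\xi)$ be the supremum of $\sum_i|m(t_{i+1})-m(t_i)|^q$ over finite increasing sequences in $I\cap(-\infty,\xi]$. Then $\omega:I\to[0,1]$ is nondecreasing. Appending $\xi$ and $\eta$ to such a sequence shows that
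$$
|m(\eta)-m(\xi)|^q\le\omega(\eta)-\omega(\xi)\qquad(\xi,\eta\in I,\ \xi<\eta).
$$
For each $n\ge0$, the nonempty sets among
$$
\{\xi\in I:\ j2^{-n}\le\omega(\xi)<(j+1)2^{-n}\},\qquad 0\le j\le2^n,
$$
partition $I$ into at most $2^n+1$ intervals. These partitions become finer as $n$ grows. On each interval of the $n$-th partition let $m_n$ be constant, equal to one of the values taken there by $m$. Then $|m-m_n|\le2^{-n/q}$.

Do this for every $I\in\cD$, and put $m_{-1}:=0$. The difference $m_n-m_{n-1}$ is constant on the intervals of the $n$-th partitions and is bounded by $3\cdot2^{-n/q}$. So we may take $d_n:=\frac13\,2^{n/q}(m_n-m_{n-1})$, with $d_n(0):=0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem A}]
Let $a:=\min\{q,2\}$, so that $p\ge a$ and $w\in A_{p/a}$ in both parts. In case $(i)$ choose any $\tau\in(1,s_w)$. In case $(ii)$ choose $\tau$ with $(1-p(\frac12-\frac1q))^{-1}<\tau<s_w$; then $\frac1{p\tau'}>\frac12-\frac1q$. In either case $w\in RH_\tau$ and
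$$
\frac1a-\frac{a-1}{p\tau'}<\frac1q .
$$
Hence Theorem B applies with some $\gamma<1/q$.

Let $\|m\|_{V_q(\cD)}\le1$, and let $d_n$ be as in Lemma \ref{approx}. For $f\in L^2(\R)$ the series $3\sum_n2^{-n/q}T_{d_n}f$ converges to $T_mf$ in $L^2(\R)$. By Fatou's lemma and Theorem B,
\[
\|m\|_{M_p(w)}\le3\sum_{n=0}^\infty2^{-n/q}\|d_n\|_{M_p(w)}\le C\sum_{n=0}^\infty2^{-n/q}(2^n+1)^\gamma<\infty.\qedhere
\]
\end{proof}

\begin{remark}
For $w\equiv1$ we have $s_w=\infty$. Theorem A and duality then give $V_q(\cD)\subset M_p(\R,1)$ for $q\ge2$ and $|\frac1p-\frac12|<\frac1q$. Thus the argument also reproves \cite[Th\'eor\`eme 1]{CRS88}. The square function estimates and the higher dimensional theorem of \cite{Krol14} are separate results, which are neither used nor reproved here.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ALV19} A. Amenta, E. Lorist and M. Veraar, \emph{Fourier multipliers in Banach function spaces with UMD concavifications}, Trans. Amer. Math. Soc. \textbf{371} (2019), 4837--4868.

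\bibitem{AuMa07} P. Auscher and J. M. Martell, \emph{Weighted norm inequalities, off-diagonal estimates and elliptic operators. I}, Adv. Math. \textbf{212} (2007), 225--276.

\bibitem{BeGi98} E. Berkson and T. A. Gillespie, \emph{Multipliers for weighted $L^p$-spaces, transference, and the $q$-variation of functions}, Bull. Sci. Math. \textbf{122} (1998), 427--454.

\bibitem{Bernicot12} F. Bernicot, \emph{Multi-frequency Calder\'on--Zygmund analysis and connexion to Bochner--Riesz multipliers}, arXiv:1211.5218.

\bibitem{CRS88} R. Coifman, J.-L. Rubio de Francia and S. Semmes, \emph{Multiplicateurs de Fourier de $L^p(\R)$ et estimations quadratiques}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{306} (1988), 351--354.

\bibitem{DLV26} C. Deng, E. Lorist and M. Veraar, \emph{Operator-valued Fourier multipliers of bounded $s$-variation}, arXiv:2601.04803.

\bibitem{Duo01} J. Duoandikoetxea, \emph{Fourier Analysis}, Graduate Studies in Mathematics 29, Amer. Math. Soc., Providence, RI, 2001.

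\bibitem{Krause14} B. Krause, \emph{Some optimizations for (maximal) multipliers in $L^p$}, arXiv:1402.1804.

\bibitem{Krol14} S. Kr\'ol, \emph{Fourier multipliers on weighted $L^p$ spaces}, Math. Res. Lett. \textbf{21} (2014), 807--830; arXiv:1403.4477.

\bibitem{Krol26a} S. Kr\'ol, \emph{A counterexample to the weighted endpoint estimate for the Rubio de Francia square function}, arXiv:2612.02871.

\bibitem{Krol26b} S. Kr\'ol, \emph{Marcinkiewicz-type multiplier theorems and Littlewood--Paley inequalities for partitions with prescribed interval lengths}, arXiv:2612.16886.

\bibitem{Kurtz80} D. S. Kurtz, \emph{Littlewood--Paley and multiplier theorems on weighted $L^p$ spaces}, Trans. Amer. Math. Soc. \textbf{259} (1980), 235--254.

\bibitem{KuWh79} D. S. Kurtz and R. L. Wheeden, \emph{Results on weighted norm inequalities for multipliers}, Trans. Amer. Math. Soc. \textbf{255} (1979), 343--362.

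\bibitem{Lerner19} A. K. Lerner, \emph{Quantitative weighted estimates for the Littlewood--Paley square function and Marcinkiewicz multipliers}, Math. Res. Lett. \textbf{26} (2019), 537--556.

\bibitem{NOT10} F. Nazarov, R. Oberlin and C. Thiele, \emph{A Calder\'on--Zygmund decomposition for multiple frequencies and an application to an extension of a lemma of Bourgain}, Math. Res. Lett. \textbf{17} (2010), 529--545.

\bibitem{Oberlin11} R. Oberlin, \emph{A Marcinkiewicz maximal-multiplier theorem}, arXiv:1110.1065.

\bibitem{RdF84} J.-L. Rubio de Francia, \emph{Factorization theory and $A_p$ weights}, Amer. J. Math. \textbf{106} (1984), 533--547.

\bibitem{RdF85} J.-L. Rubio de Francia, \emph{A Littlewood--Paley inequality for arbitrary intervals}, Rev. Mat. Iberoamericana \textbf{1} (1985), no. 2, 1--14.

\bibitem{ShSh26} V. Shakhmurov and R. Shahmurov, \emph{A counterexample to Rubio de Francia's weighted Littlewood--Paley conjecture}, arXiv:2611.36754.

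\bibitem{ShSR16} S. Shrivastava and K. S. Senthil Raani, \emph{Sharp weighted estimates for multi-frequency Calder\'on--Zygmund operators}, arXiv:1610.00444.

\end{thebibliography}

\end{document}
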